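\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Stability and pollution-free $hp$-FEM at all wavenumbers for Maxwell's equations in piecewise analytic anisotropic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time-harmonic Maxwell equations with impedance boundary conditions in passive, anisotropic, piecewise analytic media, without any hypothesis on trapping or on the solution operator. For media with analytic interfaces we prove that N\'ed\'elec elements of degree $p$ on a mesh of width $h$ are quasi-optimal at every wavenumber $k\ge1$ if $h\le c\exp(-Ck/p)$. Hence $O(k^3)$ unknowns always suffice. A dielectric ball shows that this resolution condition is sharp up to the constants, and that the usual choice $p\sim\log k$ is not sufficient. The analysis rests on the optimal bound $e^{Ck}$ for the solution operator, which we establish for variable complex tensor fields on curved polyhedral partitions with arbitrary junctions of materials.
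\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with boundary $\Gamma$ and outer unit normal $n$. At a wavenumber $k\ge1$ we look for a vector field $u$ with
\begin{equation}\label{maxwell}
\begin{aligned}
\curl\mu^{-1}\curl u-k^2\eps u&=f&&\text{in }\Omega,\\
(\mu^{-1}\curl u)\times n-ik\zeta u_T&=g&&\text{on }\Gamma .
\end{aligned}
\end{equation}
Here $u_T=n\times(u\times n)$, and $\mu^{-1},\eps,\zeta$ are complex, piecewise analytic tensor fields. We write $\rho(k)$ for the norm of the solution operator.

Melenk and W\"org\"otter \cite{MW1} proved wavenumber-explicit analytic regularity for \eqref{maxwell} when the interfaces are disjoint analytic surfaces. In \cite{MW2} they deduced that N\'ed\'elec elements are quasi-optimal if $kh/p$ is small and $p\gtrsim\log k$, \emph{provided that $\rho(k)$ grows at most polynomially}. This proviso goes back to Melenk and Sauter \cite{MS10,MS24}. It is also present in the most general result for the Helmholtz equation, due to Galkowski, Meliani and Spence \cite{GMS}, and the fixed-order theory \cite{CGS} has $\rho(k)$ in its mesh condition. For the Helmholtz equation a polynomial bound holds at most wavenumbers \cite{LSW}. It fails, however, at the resonances of convex dielectric bodies \cite{Cap,PV}, and these are the wavenumbers at which optical resonators operate.

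For scalar equations with smooth geometry, Carleman estimates give $\rho(k)\le e^{Ck}$, see Burq \cite{Burq}, and \cite{Bel,LL} for interfaces. For heterogeneous anisotropic Maxwell equations, uniqueness is known \cite{BCT}, as are explicit bounds under monotonicity conditions on the coefficients \cite{CMS}. We know of no published bound for general piecewise analytic tensors.

The aim of this work is to remove the hypothesis on $\rho(k)$ and to determine the price of doing so. We prove a) that $\rho(k)\le e^{Ck}$, even if the interfaces have edges and corners and meet each other or $\Gamma$; b) that in the geometry of \cite{MW1} the Galerkin method is quasi-optimal at every $k$ if $h\le c\,e^{-Ck/p}$; and c) that neither statement can be improved except for the constants.

Away from edges, we prove a) by propagation of smallness for analytic functions, in the tradition of \cite{John,AE}. Near an edge or a corner, a chain of shrinking balls would only give $\exp(k^\beta)$ with a large $\beta$. Instead we continue $u$ holomorphically in the distance to the singular set, through several full turns on the Riemann surface of the logarithm. In so wide a sector the harmonic measure decays more slowly than the local wavenumber, and no loss occurs. Complex dilations and their localization come from \cite{AC,Hun}, and continuation to the logarithmic surface at planar corners goes back to Lewy \cite{Lewy}. For b) we combine the duality argument of Schatz \cite{Schatz} and the frequency filters of \cite{MS10} with regularized Poincar\'e operators, used as in \cite{BCDDH}. Cusps and tangential contacts are not covered by a), and b) is not claimed in the presence of edges.

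The outline is as follows. Section~\ref{s2} fixes the notation and states the main results. Section~\ref{s3} provides G\aa rding inequalities, from which Section~\ref{s4} derives the holomorphic continuation. Sections~\ref{s5}, \ref{s6} and \ref{s7} prove a), b) and c). Three technical proofs are postponed to Appendix~\ref{app}.

\section{General notation and main results}\label{s2}

The product $v\cdot w=\sum v_jw_j$ is bilinear. We write $\|\cdot\|$, $\|\cdot\|_\Gamma$ and $\|\cdot\|_{-1}$ for the norms of $L^2(\Omega)$, $L^2(\Gamma)$ and $H^{-1}(\Omega)=H^1_0(\Omega)'$. On $X:=\{v\in H(\curl,\Omega):v_T\in L^2(\Gamma)\}$ we set
\[
|v|_k^2:=k^2\|v\|^2+k\|v_T\|_\Gamma^2,\qquad \|v\|_k^2:=\|\curl v\|^2+|v|_k^2 .
\]
The dual norm is $\|\cdot\|_*$, and $\|\cdot\|_{k,B}$ is the norm with all integrals restricted to $B$. With $\nu:=\mu^{-1}$, the weak form of \eqref{maxwell} at a wavenumber $\kappa\in\C$ is governed by
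\[
a_\kappa(u,v):=\int_\Omega\nu\curl u\cdot\curl v-\kappa^2\int_\Omega\eps u\cdot v-i\kappa\int_\Gamma\zeta u_T\cdot v_T .
\]
We abbreviate $a:=a_k$. The norm of the inverse of $X\ni u\mapsto a_\kappa(u,\cdot)\in X'$ is $\rho(\kappa)$. Generic constants $c,C>0$ never depend on $k$, $h$, $p$ or the fields involved.

\subsection{Piecewise analytic media and meshes}

\begin{definition}\label{medium}
The medium is \emph{piecewise analytic} if there are a Lipschitz polyhedron $\Omega_0$, a regular triangulation $\mathcal T_0$ of it, and a bi-Lipschitz map $\Psi$ of $\overline{\Omega_0}$ onto $\overline\Omega$ such that
\begin{itemize}
\item[(i)] on each closed tetrahedron, $\Psi$ is the restriction of an analytic map with positive Jacobian determinant;
\item[(ii)] $\nu\circ\Psi$ and $\eps\circ\Psi$ on each open tetrahedron, and $\zeta\circ\Psi$ on each open boundary triangle, extend analytically to a neighbourhood of its closure.
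\end{itemize}
The medium has \emph{analytic interfaces} if it is of the type studied in \cite{MW1}: $\Omega$ is simply connected, $\Gamma$ and the interfaces are disjoint, simply connected, closed analytic surfaces, $\nu$ and $\eps$ are analytic on the closure of each subdomain $G_j$, and $\zeta$ is analytic on $\Gamma$.
\end{definition}

\begin{lemma}\label{straight}
A medium with analytic interfaces is piecewise analytic.
\end{lemma}

The proof is given in Appendix~\ref{app}.

For media with analytic interfaces we use regular meshes of curved tetrahedra $K=F_K(\wh K)$, each contained in one subdomain. As usual, neighbouring element maps induce the same parametrization on shared faces and edges. For a fixed $\gamma$ and the mesh width $h$ we require
\begin{equation}\label{mesh}
\|(DF_K)^{-1}\|_\infty\le\gamma/h,\qquad \|D^jF_K\|_\infty\le(\gamma h)^jj!\quad(j\ge1).
\end{equation}
For $p\ge1$, let $X_p$ and $Y_p$ be the N\'ed\'elec spaces of the first and second kind. They consist of the $v\in X$ for which $DF_K^T(v\circ F_K)$ lies in $\mathcal P_p^3+x\times\mathcal P_p^3$ or in $\mathcal P_{p+1}^3$, respectively. Thus $X_p\subset Y_p\subset X_{p+1}$, and the dimensions are of order $(p/h)^3$.

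For such a space $V$, the Galerkin approximation $u_V\in V$ of $u\in X$ is defined by $a(u-u_V,v)=0$ for all $v\in V$. Let $Q(k,V)$ be the least constant such that
\[
\|u-u_V\|_k\le Q(k,V)\min_{v\in V}\|u-v\|_k\qquad\text{for all }u\in X .
\]
We put $Q(k,V)=\infty$ if the Galerkin matrix is singular.

\subsection{Assumptions on the coefficients and main results}

A tensor field $\tau$ is \emph{coercive} if $\re(\alpha\,\tau w\cdot\bar w)\ge c|w|^2$ everywhere, for some $c>0$ and some $\alpha\in\C$ with $|\alpha|=1$.

\begin{assumption}\label{passive}
The fields $\nu$ and $\eps$ are coercive, $\zeta$ acts in the tangent plane, and for all $w\in\C^3$ and all tangential $t$,
\[
\im(\nu w\cdot\bar w)\le0\le\im(\eps w\cdot\bar w),\qquad \re(\zeta t\cdot\bar t)\ge c|t|^2 .
\]
\end{assumption}

This includes lossless birefringent and gyrotropic materials as well as lossy metals. The transposed medium $(\nu^T,\eps^T,\zeta^T)$ satisfies the same assumption.

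\begin{theorem}\label{T1}
Let the medium be piecewise analytic and satisfy Assumption~\ref{passive}. Then \eqref{maxwell} is well-posed for every $k\ge1$, and $\rho(k)\le e^{Ck}$ with $C$ depending only on the medium.
\end{theorem}

\begin{theorem}\label{T2}
Let the medium have analytic interfaces and satisfy Assumption~\ref{passive}. There are $c,C,C_{\rm qo}>0$, depending only on the medium and $\gamma$, such that for all $k\ge1$ and $p\ge1$ the condition
\begin{equation}\label{resolution}
h\le c\,\exp(-Ck/p)
\end{equation}
implies $Q(k,X_p)\le C_{\rm qo}$ and $Q(k,Y_p)\le C_{\rm qo}$.
\end{theorem}

In particular, on one fixed and sufficiently fine mesh, the degree $p=\lceil k\rceil$ is quasi-optimal at every wavenumber, with $O(k^3)$ unknowns.

\begin{theorem}\label{T3}
Let $\Omega=\{|x|<2\}$ and $\nu=\zeta=1$, with $\eps=16$ for $|x|<1$ and $\eps=1$ otherwise. There is a sequence $k_m\to\infty$ with $\rho(k_m)\ge e^{k_m/3}$ and the following property. For all $\beta\ge0$ and $\gamma$ there are $c,C>0$ such that, if $k=k_m\ge C$, if the mesh has an affine element in $\{4/5<|x|<1\}$, and if
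\[
C\log k\le p\le k,\qquad kh/p\le c,\qquad h\ge\exp\bigl(-k/(5p)\bigr),
\]
then $Q(k,V)>k^\beta$ for at least one of the spaces $V$ in the chain $X_p\subset Y_p\subset X_{p+1}\subset\dots\subset X_{2p}$.
\end{theorem}

Consider any strengthening of the resolution condition of \cite{MW2} that is valid at all wavenumbers for both families and is preserved when $p$ increases. By Theorem~\ref{T3} it must demand $\exp(ck/\log k)$ unknowns when $p\sim\log k$, and it can be met with $O(k^3)$ unknowns only if $p\gtrsim k$.

\section{G\aa rding inequalities}\label{s3}

We use the regular decomposition of Costabel and McIntosh \cite[Thm.~4.6]{CM}.

\begin{proposition}
On a bounded Lipschitz domain there are linear operators $R_1,R_2:H^s\to H^{s+1}$ and $\mathcal K:H^s\to H^t$, bounded for all real $s,t$, such that $v=\nabla R_1v+R_2\curl v+\mathcal Kv$.
\end{proposition}

For $v\in X$ we put $A=A(v):=R_2\curl v+\mathcal Kv$ and
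\[
\ell_1(v):=k\|\curl v\|_{-1}+k\|v\|_{-1},\qquad \ell(v):=k\|\curl v\|_{-1}+k^2\|v\|_{-1}.
\]
Then $\ell_1\le\ell$, $\ell_1(v)\le C\|v\|_k$ and $k\|A\|\le C\ell_1(v)$. With the trace inequality $\|A\|_\Gamma^2\le C\|A\|\|A\|_{H^1}$ we obtain
\begin{equation}\label{Aest}
\curl A=\curl v,\qquad\|A\|_{H^1}\le C\|v\|_k,\qquad|A|_k^2\le C\ell_1(v)\|v\|_k .
\end{equation}

The next lemma requires no relation between the phases of the three coefficients. This will allow us to rotate them.

\begin{lemma}\label{garding}
Let $\nu,\eps,\zeta$ be bounded, measurable and coercive. Then $\|v\|_k\le C\|a(v,\cdot)\|_*+C\ell(v)$ for all $v\in X$. The constant depends only on $\Omega$, the bounds and the coercivity constants.
\end{lemma}

\begin{proof}
We may assume $\|v\|_k=1$ and $\ell:=\ell(v)\le1$. The function $\varphi:=R_1v$ satisfies $\|\varphi\|\le Ck^{-2}\ell$ and $\|\varphi\|_{H^1}\le Ck^{-1}$, hence $\|\varphi\|_\Gamma\le Ck^{-3/2}\ell^{1/2}$. Since $\nabla_\Gamma\varphi=v_T-A_T$, we also have $\|\varphi\|_{H^1(\Gamma)}\le Ck^{-1/2}$. So $\varphi|_\Gamma$ has an extension $\psi$ with
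\[
\|\psi\|_{H^1}^2\le C\|\varphi\|_\Gamma\|\varphi\|_{H^1(\Gamma)}\le Ck^{-2}\ell^{1/2}.
\]
Thus $|A|_k+k\|\nabla\psi\|\le C\ell^{1/4}$. The fields $A$, $\nabla\psi$ and $\nabla(\varphi-\psi)=v-A-\nabla\psi$ have bounded norms in $X$, and the last has no tangential trace. Up to errors $O(\ell^{1/4})$, the values of $a(v,\cdot)$ at their conjugates are
\[
\int_\Omega\nu\curl v\cdot\curl\bar v,\qquad-ik\int_\Gamma\zeta v_T\cdot\bar v_T,\qquad-k^2\int_\Omega\eps v\cdot\bar v .
\]
By coercivity the moduli of these numbers add up to at least $c$. Hence $c\le C\|a(v,\cdot)\|_*+C\ell^{1/4}$, which proves the claim.
\end{proof}

For $\lambda\ge1$ let $\mathcal F_\lambda$ be the set of plane waves $f_0e^{i\xi\cdot x}$ with $f_0\in\C^3$, $|f_0|\le1$, $\xi\in\R^3$, $|\xi|\le\lambda k$. We set $[v]_\lambda:=\sup_{f\in\mathcal F_\lambda}|\int_\Omega f\cdot v|$.

\begin{lemma}\label{low}
For all $v\in X$ we have $\ell(v)\le C\lambda^{-1/2}\|v\|_k+C\lambda^{3/2}k^{7/2}[v]_\lambda$.
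\end{lemma}

\begin{proof}
Let $\tilde v$ be the extension of $v$ by zero, and let $P$ be the Fourier projection onto $|\xi|\le\lambda k$. In $H^{-1}(\R^3)$, the norms of $P\tilde v$ and $P\curl\tilde v$ are at most $\|P\tilde v\|_{L^2}\le C(\lambda k)^{3/2}[v]_\lambda$. The norm of $(1-P)\tilde v$ is at most $(\lambda k)^{-1}\|v\|$. The distribution $\curl\tilde v$ is the extension of $\curl v$ by zero plus a surface current of modulus $|v_T|$. The trace inequality gives $\|(1-P)\psi\|_\Gamma\le C(\lambda k)^{-1/2}\|\psi\|_{H^1(\R^3)}$. Hence the norm of $(1-P)\curl\tilde v$ is at most $(\lambda k)^{-1}\|\curl v\|+C(\lambda k)^{-1/2}\|v_T\|_\Gamma$. It remains to restrict to $\Omega$.
\end{proof}

Combining the two lemmas, we fix $\lambda$ so large that, for the medium and its transpose,
\begin{equation}\label{garding2}
\|v\|_k\le C\|a(v,\cdot)\|_*+Ck^{7/2}[v]_\lambda\qquad\text{for all }v\in X .
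\end{equation}

\section{Complex dilations and translations}\label{s4}

We call $S=(\nu,\eps,\zeta,f)$ a \emph{system}. A field $u$ \emph{solves $S$ in a ball $B$} if $\|u\|_{k,B}<\infty$ and $a(u,v)=\int f\cdot v$ for all $v\in X$ with compact support in $B$. For a map $\Phi$ with Jacobian matrix $F$ and $J=\det F$ we define
\[
u^\Phi=F^T(u\circ\Phi),\quad\nu^\Phi=J^{-1}F^T(\nu\circ\Phi)F,\quad\eps^\Phi=JF^{-1}(\eps\circ\Phi)F^{-T},\quad f^\Phi=JF^{-1}(f\circ\Phi).
\]
The field $\zeta^\Phi$ is defined like $\eps^\Phi$, using the tangential Jacobian. If $\Phi$ is bi-Lipschitz and preserves orientation, a change of variables shows that $u^\Phi$ solves $S^\Phi$ whenever $u$ solves $S$. Assumption~\ref{passive} is preserved, and the norms change by factors independent of $k$.

In this section and the next we may therefore assume $\Psi=\mathrm{id}$. We apply the above formulas for $S^\Phi$ also to complex $\Phi$, using on each simplex the holomorphic extension of the coefficients. The \emph{strata} are the relatively open simplices of $\mathcal T_0$ and the exterior of $\Omega$.

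\subsection{Continuation on the scale of a wavelength}

\begin{lemma}\label{step}
Given $c_0,C_0>0$, there are $c,C>0$ with the following property. Let $B=B(y,2b)$ with $kb\le c$. Let the coefficients of a system $S$ be coercive on $B$ with constant $c_0$. Suppose that $S$ extends holomorphically from each tetrahedron (for $\zeta$, from each boundary triangle, within its complexified plane) to the complex ball of radius $4b$ about $y$, with coefficients bounded by $C_0$ and $|f|\le\mathsf F$.

Let $T_z$ be affine maps which depend holomorphically on $z$ in a ball about $0\in\C^m$ and satisfy $|T_zx-x|\le cb$ on $B$. For real $z$ and $x\in B$, suppose that the segment $[x,T_zx]$ lies in one stratum.

Then for each solution $u$ of $S$ in $B$ there is a holomorphic family of solutions $u_z$ of $S^{T_z}$ in $B(y,b)$, with $u_z=u^{T_z}$ for real $z$ and
\[
\|u_z\|_{k,B(y,b)}\le C\bigl(\|u\|_{k,B}+b^{3/2}\mathsf F\bigr).
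\]
\end{lemma}

\begin{proof}
Let $Z\subset X$ consist of the fields supported in $\overline{B(y,3b/2)}$. By the embedding $L^{6/5}\subset H^{-1}$ and H\"older's inequality, $\ell(d)\le Ckb\|d\|_k$ on $Z$. Extend the coefficients outside $B$ by suitable constants and apply Lemma~\ref{garding}. For small $c$, the operator $\mathcal A:Z\to X'$, $d\mapsto a(d,\cdot)$, is bounded below. It thus has a left inverse $\mathcal B$ of norm at most $C$.

Choose a cutoff $0\le\chi\le1$, equal to $1$ on $B(y,b)$ and supported in $B(y,3b/2)$, with $|\nabla\chi|\le C/b$. Put $\Phi_z:=\mathrm{id}+\chi(T_z-\mathrm{id})$, so that $|D\Phi_z-I|\le Cc$. Let $a^z$ and $\mathcal A_z$ be the form and the operator of $S^{\Phi_z}$. They are holomorphic in $z$, and $\|\mathcal A_z-\mathcal A\|\le Cc$ by Cauchy's estimates. For small $c$ we can therefore define
\[
d_z:=(\mathcal B\mathcal A_z)^{-1}\mathcal Br_z,\qquad r_z(v):=\int(f^{\Phi_z}-f)\cdot v-(a^z-a)(u,v).
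\]
This is a holomorphic family in $Z$ with $\|d_z\|_k\le C(\|u\|_{k,B}+b^{3/2}\mathsf F)$.

For real $z$, the map $\Phi_z$ is a bi-Lipschitz homeomorphism of $\R^3$. It maps every stratum into itself, hence onto itself. So $u^{\Phi_z}$ solves $S^{\Phi_z}$ in $B$, and $u^{\Phi_z}-u$ belongs to $Z$. Subtracting the two equations gives $\mathcal A_z(u^{\Phi_z}-u)=r_z$. Thus $d_z=u^{\Phi_z}-u$ and $\mathcal A_zd_z=r_z$ for real $z$. The last identity persists for complex $z$, and so $u_z:=u+d_z$ has the required properties.
\end{proof}

If $B$ lies inside a tetrahedron we may take $T_zx=x+bz$ with $z\in\C^3$. Cauchy's estimates then bound $u$ in $H^2(B(y,b))$, and the scaled Sobolev inequality yields
\begin{equation}\label{point}
|u(y)|\le Cb^{-3/2}\bigl(\|u\|_{k,B}+\mathsf F\bigr).
\end{equation}

\subsection{Continuation through large angles}

Until the end of Section~\ref{s5} we suppose that
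\begin{equation}\label{setting}
u\in X,\qquad a(u,v)=\int_\Omega f\cdot v\quad\text{for all }v\in X,\qquad f\in\mathcal F_\lambda,\qquad N:=1+\|u\|_k .
\end{equation}
Fix $r_*>0$ small compared with the radii of analyticity of the coefficients. We call $r\le r_*$ \emph{admissible} at $x_0\in\overline\Omega$ if every closed simplex meeting $B(x_0,2r)$ contains $x_0$. In this ball the strata are cones with vertex $x_0$. They are invariant under translations along the space $L$ parallel to the stratum of $x_0$. We consider the dilations $T_wx=x_0+e^w(x-x_0)$ with $w\in\C$, and the translations $T_wx=x+rw$ with $w\in L\otimes\C$.

\begin{lemma}\label{cont}
There are $\sigma,C>0$ such that, for every admissible $r$, the map $w\mapsto u^{T_w}$ extends from small real $w$ to a holomorphic family of solutions $u_w$ of $S^{T_w}$ in $B(x_0,\sigma r)$, with
\[
\|u_w\|_{k,B(x_0,\sigma r)}\le e^{C(1+kr)}N .
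\]
For translations the family is defined on $|w|<\sigma$. For dilations it is defined on a rectangle $|\re w|<\eta$, $|\im w|<6\pi$, where $\eta>0$ may depend on $kr$.
\end{lemma}

\begin{proof}
For dilations,
\[
S^{T_w}=\bigl(e^{-w}\nu\circ T_w,\ e^w\eps\circ T_w,\ \zeta\circ T_w,\ e^{2w}f\circ T_w\bigr).
\]
If $|\re w|\le1$, then $T_w$ maps the complex ball of radius $2r$ about $x_0$ into the one of radius $6r$. On that ball the extended coefficients are bounded and coercive, because $r_*$ is small. So $S^{T_w}$ satisfies the hypotheses of Lemma~\ref{step} with $\mathsf F=Ce^{Ckr}$ and with $c_0,C_0$ independent of $\im w$. The same holds for translations with $|w|\le1$.

Let $M=\lceil C(1+kr)\rceil$ with $C$ large, $\eta=c/M$ with $c$ small, and $r_j=(1-2/M)^jr$. For translations we only use $j\le M$, so that $r_j\ge cr$. Suppose that $u_w$ solves $S^{T_w}$ in $B(x_0,r_j)$. Cover $B(x_0,r_{j+1})$ by balls of radius $b=r_j/M$, centred in it, whose doubles have bounded overlap. Apply Lemma~\ref{step} on each of them, for $|z|<3\eta$. The local families agree on overlaps, since they do so for real $z$. We obtain a holomorphic family of solutions of $S^{T_{w+z}}$ in $B(x_0,r_{j+1})$, of norm at most $C(\|u_w\|_{k,B(x_0,r_j)}+\mathsf F)$.

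Starting from $w=0$, this defines $u_w$ on $U_0$, where $U_j:=\{|\re w|<\eta,\ |\im w|<(j+1)\eta\}$. Suppose that $u_w$ is defined on $U_j$. By the identity theorem, $u_{w+z}=(u_w)^{T_z}$ for small real $z$, on a slightly smaller ball. Perform the step above at all purely imaginary $w$ with $|w|=j\eta$. Each new family agrees with the old one on the convex intersection of their domains. Two new families agree wherever both are defined, because the midpoint of their centres then lies in both domains and in $U_j$. Together they extend $u_w$ to $U_{j+1}$.

For dilations we need $CM$ steps to reach $|\im w|<6\pi$. The radius is then at least $\sigma r$, and the norm is at most $C^{CM}(N+\mathsf F)$. For translations, $M$ steps reach $|\im w|<c$. Real translations then extend the family to $|w|<\sigma$, after decreasing $\sigma$.
\end{proof}

Let $K\in\mathcal T_0$. Choose a vertex $q_0$ of $K$, an edge containing it with midpoint $q_1$, and a face containing this edge with barycentre $q_2$. Let $q_3$ be the barycentre of $K$. The 24 simplices spanned by such points cover $K$. We parametrize each of them by the Duffy coordinates
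\[
x(t)=(1-t_1)q_0+t_1(1-t_2)q_1+t_1t_2(1-t_3)q_2+t_1t_2t_3q_3,\qquad t\in(0,1]^3 .
\]
The distance from $x(t)$ to $\partial K$ is comparable to $t_1t_2t_3$.

\begin{lemma}\label{duffy}
There are $\delta\in(0,1)$ and $C_1,C_2>0$ such that
\[
G(t):=\frac{(t_1t_2t_3)^{3/2}}{C_1k^{3/2}N}\,u(x(t))
\]
has the following property. For each $j$, and with the other two variables fixed in $(0,1]$, it extends holomorphically in $t_j$ to the sector $\{0<|t_j|<\delta,\ |\arg t_j|<6\pi\}$ of the logarithmic surface. There it satisfies $|G|\le\exp(C_2k|t_1\cdots t_j|)$.
\end{lemma}

\begin{proof}
Put $\pi_j:=t_1\cdots t_{j-1}$, with $\pi_1=1$. We have $x(t)=x_0+t_jy$, where $x_0$ and $y$ do not depend on $t_j$ and $|y|\le C\pi_j$. The point $x_0$ lies in the stratum with barycentre $q_{j-1}$, and its barycentric coordinates there are at least $\pi_j/3$. A closed simplex that does not contain $x_0$ lacks one of the vertices of this stratum. The hat function of that vertex vanishes on the simplex, so the simplex has distance at least $c\pi_j$ from $x_0$.

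Consequently, for real $t_j<\delta$ with $\delta$ small, there is an admissible $r\le C\pi_jt_j$ with $|x(t)-x_0|\le\sigma r/2$. Let $u_w$ be the dilated family from Lemma~\ref{cont}. Apply \eqref{point} to $u_w$ at $x(t)$, with $b=c\,t_1t_2t_3/k$. This gives
\[
|u_w(x(t))|\le C\bigl(k/(t_1t_2t_3)\bigr)^{3/2}e^{Ck\pi_jt_j}N .
\]
The family is bounded in $H^2$ near $x(t)$, so this point value is holomorphic in $w$. For real $w$ it equals $e^wu(x_0+e^wt_jy)$. In the variable $\log t_j$, the rectangles obtained in this way cover the sector. The continuations agree on overlaps, since each overlap is a rectangle containing a real segment.
\end{proof}

\section{Propagation of smallness}\label{s5}

\subsection{Propagation across faces}

In the setting \eqref{setting}, we call a quantity \emph{small} if it is at most $e^{Ck}N^{1-\theta}$, with $C$ and $\theta\in(0,1)$ independent of $k$, $f$ and $u$. On bounded complex sets, $f$ and its derivatives are small.

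We use the classical two-constants estimate, cf.\ \cite{John,AE}. Let $D\subset\C^m$ be a domain, $O\subset D\cap\R^m$ nonempty, bounded and open, and $D'\subset D$ compact. Then there are $C$ and $\theta>0$ such that all holomorphic $\phi$ on $D$ satisfy
\begin{equation}\label{two}
\sup_{D'}|\phi|\le C\|\phi\|_{L^2(O)}^\theta\sup_D|\phi|^{1-\theta}.
\end{equation}
In particular, a holomorphic function that is bounded by $e^{Ck}N$ and small in $L^2(O)$ is small on $D'$.

\begin{lemma}\label{faces}
On every compact subset of an open tetrahedron, $u$ is uniformly small.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Apply Lemma~\ref{cont} to translations at a point inside a tetrahedron. It shows that $u$ extends to a complex neighbourhood independent of $k$, with bound $e^{Ck}N$. By \eqref{two}, if $u$ is small on one ball in a tetrahedron, then $u$ and $\curl u$ are small on all compact subsets of its interior.

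\textbf{Step 2.} Let $x_0=0$ be an interior point of a face, and choose coordinates $(x',x_3)$ in which the face lies in $\{x_3=0\}$. Put $E=ku$, $B=\curl u$, $H=\nu B$ and $D=\eps E+f/k$. Then in $\Omega$
\[
\curl E=kB,\qquad\curl H=kD,\qquad\dive B=\dive D=0 .
\]
By coercivity, $\eps_{33}$ and the upper left $2\times2$ block of $\nu$ are invertible. So all components of these four fields are linear functions of $f/k$ and $W:=(E_1,E_2,H_1,H_2,B_3,D_3)$. The equations give, in the sense of distributions,
\begin{equation}\label{ode}
\partial_3W=(\mathsf M_1\partial_1+\mathsf M_2\partial_2+k\mathsf M_0)W+\mathsf g .
\end{equation}
The matrices $\mathsf M_j$ are bounded and holomorphic in $x'$, and $\mathsf g$ is holomorphic in $x'$ and small.

Let $|\cdot|_R$ be the supremum norm on the polydisc of radius $R$ in $\C^2$. By Lemma~\ref{cont} for translations along the face, and the Sobolev embedding in $x'$, the function $W$ is holomorphic in $x'$. Moreover $|W(x_3)|_{3R}$ has norm at most $e^{Ck}N$ in $L^2(dx_3)$ near $0$, for some fixed $R$. By \eqref{ode}, $W$ is then continuous in $x_3$, across or up to the face, and $|W(x_3)|_{2R}\le e^{Ck}N$.

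We now iterate the integral form of \eqref{ode}, following Ovsyannikov \cite{Ov}. In the $j$-th iterate we give up $R/(2j)$ of the radius for each application of the operator. On an interval of length $s$, this iterate maps $|\cdot|_R$ to $|\cdot|_{R/2}$ with norm at most
\[
\frac{(Cs)^j(2j/R+k)^j}{j!}\le\Bigl(\frac{4eCs}R\Bigr)^j+\frac{(2Csk)^j}{j!}.
\]
For a fixed small $s$ the series converges. Hence
\begin{equation}\label{cauchy}
|W(x_3)|_{R/2}\le e^{Ck}\bigl(|W(y_3)|_R+\sup|\mathsf g|_R\bigr)\qquad\text{for }|x_3|,|y_3|\le s/2,
\end{equation}
where $x_3$ and $y_3$ are restricted to one side if the face lies in $\Gamma$.

\textbf{Step 3.} Taking the imaginary part of $a(u,\bar u)=\int f\cdot\bar u$, we get $k\|u_T\|_\Gamma^2\le CN$ from Assumption~\ref{passive}. On a boundary face we have $H\times n=ik\zeta u_T$. So the first four components of $W(0)$ are small in $L^2$, and by \eqref{two} on a polydisc of radius $3R/2$. The other two are $k^{-1}(\partial_1E_2-\partial_2E_1)$ and $k^{-1}(\partial_1H_2-\partial_2H_1)$. Thus $|W(0)|_R$ is small. By \eqref{cauchy} and Step~1, the claim holds in the adjacent tetrahedron.

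If the claim holds on the side $x_3<0$ of an interior face, then $|W(-s/2)|_R$ is small by Step~1 and \eqref{two}. By \eqref{cauchy} and Step~1 the claim holds on the other side as well. Since $\Omega$ is connected, every tetrahedron is reached through finitely many faces.
\end{proof}

\subsection{Propagation into edges and corners}

\begin{lemma}\label{corners}
There is $\Lambda>0$ such that $N\ge e^{\Lambda k}$ implies $\|u\|_{L^1(\Omega)}\le Ck^{-4}N$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $\phi$ be holomorphic in the sector of Lemma~\ref{duffy}. Suppose $\log|\phi(t)|\le b|t|$ there, and $\log|\phi|\le-\alpha$ on $[\delta/4,\delta/2]$, where $\alpha,b\ge0$. We claim that, with an absolute constant $c\in(0,1]$,
\begin{equation}\label{sector}
\log|\phi(t)|\le-(c\alpha-2b)\,t^{1/12}\qquad\text{for }0<t\le\delta/4,\quad\text{if }c\alpha\ge2b .
\end{equation}
The variable $\xi+i\eta=(t/\delta)^{1/12}$ ranges over the right half of the unit disc, where $|t|\le\xi^2+\eta^2\le2\xi-\xi^2+\eta^2$. The last function is harmonic. So $\log|\phi|-b(2\xi-\xi^2+\eta^2)$ is subharmonic and nonpositive, and it is at most $-\alpha$ on a fixed real segment. By Hopf's lemma, the harmonic measure of this segment is at least $c\xi$ on the real interval between $0$ and the segment. Thus $\log|\phi|\le(2b-c\alpha)\xi$ there, and \eqref{sector} follows from $\xi\ge t^{1/12}$.

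\textbf{Step 2.} Let $I=[\delta/4,1]$. The set $x(I^3)$ is a compact subset of the open tetrahedron. By Lemma~\ref{faces}, $|G|\le e^{Ck}N^{-\theta}\le e^{-\alpha_0k}$ on $I^3$, where $\alpha_0:=\theta\Lambda-C$. Define $\alpha_j:=c\alpha_{j-1}-2C_2$ and choose $\Lambda$ so large that $\alpha_3\ge1$. We show by induction on $j$ that
\[
\log|G(t)|\le-\alpha_jk\,(t_1\cdots t_j)^{1/12}\qquad\text{on }(0,1]^j\times I^{3-j}.
\]
For $t_j\in I$ this follows directly from the case $j-1$. For $t_j<\delta/4$ we apply \eqref{sector} in the variable $t_j$, with $\alpha=\alpha_{j-1}k\pi_j^{1/12}$ and $b=C_2k\pi_j^{1/12}$. Lemma~\ref{duffy} permits this choice of $b$ because $\pi_j\le\pi_j^{1/12}$.

\textbf{Step 3.} Where $t_1t_2t_3\ge k^{-6}$, we have shown that $|u|\le Ck^{11}e^{-\sqrt k}N$. The remaining points lie within distance $Ck^{-6}$ of the faces. They form a set of volume at most $Ck^{-6}$, on which the integral of $|u|$ is at most $Ck^{-3}\|u\|\le Ck^{-4}N$.
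\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

If $a(u,\cdot)=0$, then Lemma~\ref{faces} applies with $f=0$ to all multiples of $u$. The bound is sublinear in $N$, so $u=0$. The same holds for the transposed medium. The term $\ell$ in Lemma~\ref{garding} is compact on $X$, so the range of the operator is closed. Hence the problem is well-posed, and $\rho$ is bounded on bounded intervals by continuity.

Let $k$ be large and let $u$ satisfy \eqref{setting}. If $N\ge e^{\Lambda k}$, then \eqref{garding2} and Lemma~\ref{corners} give
\[
N\le C+Ck^{7/2}\|u\|_{L^1}\le C+Ck^{-1/2}N ,
\]
which is impossible for large $k$. So $\|u\|_k\le e^{\Lambda k}$, and likewise for the transposed medium.

Finally, let $v\in X$ be arbitrary. For $f\in\mathcal F_\lambda$ let $z$ solve the transposed problem $a(\cdot,z)=\int f\cdot(\cdot)$. Then $|\int f\cdot v|=|a(v,z)|\le e^{\Lambda k}\|a(v,\cdot)\|_*$. Inserting this into \eqref{garding2} completes the proof. \qed

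\section{The Galerkin discretization}\label{s6}

From now on the medium has analytic interfaces. The second main theorem of \cite{MW1} contains the following statement.

\begin{proposition}\label{MW}
Let $z$ be a weak solution of \eqref{maxwell} at a wavenumber $\kappa\in\C$ with $k\le|\kappa|\le2k$. Suppose that, for all $j\ge0$, the derivatives of order $j$ of $f$ and $k^{-1}\dive f$ on $\Omega$, and of an extension of $g$ to a fixed neighbourhood of $\Gamma$, have $L^2$-norms at most $M^{j+1}(j+k)^j$. Then
\begin{equation}\label{analytic}
\sum_i\|z\|_{H^j(G_i)}\le\omega L^j(j+k)^j\qquad\text{for all }j\ge0,
\end{equation}
with $\omega=C(1+\|z\|_k)$. The constants $C$ and $L$ depend only on the medium and $M$.
\end{proposition}

\subsection{Auxiliary estimates}

The following approximation properties are of the kind used in \cite{MS24,MW2}. In Appendix~\ref{app} we derive them from \cite{MR}.

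\begin{lemma}\label{approx}
{\rm(i)} Let $kh\le p$, $A\in H^1(\Omega)^3$ and $\curl A\in\curl Y_p$. Then there is $\Pi A\in X_p$ with $\curl\Pi A=\curl A$ and $|A-\Pi A|_k\le C(kh/p)^{1/2}\|A\|_{H^1}$.

{\rm(ii)} Let $z\in X$ satisfy \eqref{analytic}. There is $C_L$ such that, whenever $C_Lh(1+k/p)\le1$,
\[
\min_{v\in X_p}\|z-v\|_k\le C_L\,\omega k^3\bigl(C_Lh(1+k/p)\bigr)^p .
\]
\end{lemma}

\begin{lemma}\label{discrete}
Let $kh\le p$ and $v\in Y_p$. Then $A_h:=\Pi A(v)\in X_p$ satisfies $\curl A_h=\curl v$, $\|A_h\|_k\le C\|v\|_k$ and
\[
|a(v,\bar A_h)|+|a(v,\bar v-\bar A_h)|\ge\bigl(c-C(kh/p)^{1/2}\bigr)\|v\|_k^2-C\ell_1(v)^{1/2}\|v\|_k^{3/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{Aest} and Lemma~\ref{approx}(i), $|A_h|_k\le C\ell_1(v)^{1/2}\|v\|_k^{1/2}+C(kh/p)^{1/2}\|v\|_k$. Up to errors $O(\|v\|_k|A_h|_k)$, the two terms on the left are the moduli of
\[
\int_\Omega\nu\curl v\cdot\curl\bar v\qquad\text{and}\qquad k^2\int_\Omega\eps v\cdot\bar v+ik\int_\Gamma\zeta v_T\cdot\bar v_T .
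\]
The first modulus is at least $c\|\curl v\|^2$. The second number is $|v|_k^2$ times a point of the closed convex hull of the numerical ranges of $\eps$ and $i\zeta$. This compact hull does not contain $0$. Indeed, in a vanishing convex combination the imaginary part forces the weight of $i\zeta$ to be zero, and $\eps$ is coercive.
\end{proof}

\begin{lemma}\label{dual}
For each $\delta>0$ there is $C_\delta$ with the following property. Let $k\le|\kappa|\le2k$ and $\rho(\kappa)<\infty$, and let $e\in X$ satisfy $a_\kappa(e,v)=0$ for all $v\in X_p$. If $C_\delta h(1+k/p)\le1$, then
\[
\ell(e)\le\Bigl(\delta+C_\delta k^7\rho(\kappa)\bigl(C_\delta h(1+k/p)\bigr)^p\Bigr)\|e\|_k .
\]
\end{lemma}

\begin{proof}
Choose $\lambda$ in Lemma~\ref{low} such that $C\lambda^{-1/2}\le\delta$. For $f\in\mathcal F_\lambda$ let $z$ solve $a_\kappa(\cdot,z)=\int f\cdot(\cdot)$. Proposition~\ref{MW} for the transposed medium gives \eqref{analytic} with $\omega\le C\rho(\kappa)$. Since $\int f\cdot e=a_\kappa(e,z-v)$ for all $v\in X_p$, the claim follows from Lemma~\ref{approx}(ii).
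\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

Let $V$ be $X_p$ or $Y_p$. Suppose that $u_V$ is a Galerkin approximation of $u$, and put $e=u-u_V$. For $w\in V$ let $v=w-u_V$, so that $a(v,\cdot)=a(w-u,\cdot)$ on $V$. Both test functions in Lemma~\ref{discrete} belong to $V$. Condition \eqref{resolution} makes $kh/p$ small, and so
\[
\|v\|_k\le C\|u-w\|_k+C\ell_1(v).
\]
Since $\ell_1(v)\le\ell(e)+C\|u-w\|_k$, we obtain
\[
\|e\|_k\le C_3\|u-w\|_k+C_3\ell(e).
\]
Apply Lemma~\ref{dual} with $\kappa=k$ and $\delta=1/(4C_3)$. By \eqref{resolution} and $1+k/p\le e^{k/p}$, we have
\[
\bigl(C_\delta h(1+k/p)\bigr)^p\le(C_\delta c)^pe^{-(C-1)k}.
\]
By Theorem~\ref{T1}, a small $c$ and a large $C$ in \eqref{resolution} therefore give $\ell(e)\le2\delta\|e\|_k$. Hence $\|e\|_k\le2C_3\|u-w\|_k$. The case $u=0$ shows that the Galerkin matrix is invertible. \qed

\section{Proof of Theorem~\ref{T3}}\label{s7}

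We use the whispering gallery modes of the ball. The properties we need are verified in Appendix~\ref{app}.

\begin{lemma}\label{mode}
For the medium of Theorem~\ref{T3} there is a sequence $k_m\to\infty$ with the following property. For $k=k_m$ and any $x_0$ with $4/5<|x_0|<1$, there is a real field $\phi\in X$ which satisfies \eqref{analytic} with $\omega,L\le C$, solves $(\Delta+16k^2)\phi=0$ in $\{|x|<1\}$, and obeys
\[
\|a(\phi,\cdot)\|_*\le Ce^{-k/2},\qquad k|\phi(x_0)|+|\curl\phi(x_0)|\ge c .
\]
\end{lemma}

The pointwise lower bound and \eqref{analytic} imply $\|\phi\|_k\ge ck^{-C}$. Thus $\rho(k_m)\ge e^{k_m/3}$ after discarding finitely many $m$.

Put $s:=kh/p$ and suppose, for a contradiction, that $Q(k,V)\le k^\beta$ for every space $V$ in the chain. We show that the error in approximating $\phi$ then stagnates along the chain, although it must decrease.

\textbf{Step 1: a lower bound for the error.} The affine element contains a ball $B(x_0,ch)$, and we take $\phi$ for this $x_0$. Let $j=\lfloor p/2\rfloor+2$. Fix a smooth, radial, nonnegative bump function, scale it to radius $ch/j$ and integral $1$, and let $\psi$ be its $j$-fold convolution. Then $\|\Delta^j\psi\|_{L^2}\le(Cj/h)^{2j+3/2}$.

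Let $w$ be a component of $k\phi$ or of $\curl\phi$. By the mean value formula for the Helmholtz equation, each convolution with the bump multiplies $w$ by a factor in $[1/2,1]$, as $s$ is small. For every polynomial $q$ of degree at most $p+1$ we thus have
\[
(8k^2)^j|w(x_0)|\le|(w*\Delta^j\psi)(x_0)|=|((w-q)*\Delta^j\psi)(x_0)|\le(Cj/h)^{2j+3/2}\|w-q\|_{L^2(B(x_0,ch))}.
\]
Since $s$ is small and $p\ge C\log k$, it follows that
\begin{equation}\label{lower}
\min_{v\in X_p}\|\phi-v\|_k\ge k^{-3/2}(cs)^{p+6}\ge s^{3p/2}.
\end{equation}

\textbf{Step 2: a damped projection.} Let $\kappa=k+ik^{-\beta-3}$ and $a'=a_\kappa$. The form $a-a'$ has norm at most $Ck^{-\beta-4}$. The imaginary part of $\bar\kappa a'(v,\bar v)$ shows that $|a'(v,\bar v)|\ge ck^{-\beta-4}\|v\|_k^2$. So $\rho(\kappa)\le Ck^{\beta+4}$, and each $V$ has a unique $a'$-Galerkin approximation of $\phi$. Denote its error by $e_V$. By C\'ea's lemma, Lemma~\ref{approx}(ii) and $p\le k$,
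\begin{equation}\label{upper}
\|e_{X_{2p}}\|_k\le Ck^{\beta+7}(Cs)^{2p}\le\tfrac12s^{7p/4}.
\end{equation}

Let $e=e_V$, and let $\eta=\phi-\phi_V$ be the error of the Galerkin approximation for $a$. By our supposition, $\|\eta\|_k\le k^\beta\|e\|_k$. As $\phi$ is real, $\bar e-\eta\in V$. The symmetry of $a$ and the two orthogonality relations give
\[
a(e,\bar e)=a(\phi,\eta)+(a-a')(e,\bar e-\eta).
\]
Write $a^\circ$ for the volume part of $a$, which is Hermitian, and put $\tau:=k^{\beta+4}e^{-k/2}$. Taking real and imaginary parts, we obtain
\begin{equation}\label{null}
|a^\circ(e,\bar e)|+k\|e_T\|_\Gamma^2\le Ck^{-4}(\|e\|_k+\tau)^2 .
\end{equation}

\textbf{Step 3: consecutive spaces.} Let $V\subset V'$ be consecutive in the chain, with errors $e$ and $e'$. Put $d=e-e'\in V'$ and $\Sigma=\|e\|_k+\|e'\|_k+\tau$. We have
\[
a^\circ(d,\bar d)=a^\circ(e,\bar e)-a^\circ(e',\bar e')-2\re a^\circ(e',\bar d).
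\]
Since $a'(e',\bar d)=0$, the last term consists of a contribution of $a-a'$ and a boundary integral. So \eqref{null} for $V$ and $V'$ yields
\begin{equation}\label{dsmall}
|a'(d,\bar d)|\le Ck^{-4}\Sigma^2 .
\end{equation}

On the other hand, $a'(d,\cdot)$ vanishes on $V\supset X_p$. By Lemma~\ref{dual}, the ratio $\ell(d)/\|d\|_k$ is as small as we wish if $s$ is small and $p/\log k$ is large. Lemma~\ref{discrete}, applied to $d$ in the degree of $V'$, then gives
\[
|a'(d,\bar A_h)|+|a'(d,\bar d-\bar A_h)|\ge c\|d\|_k^2 .
\]
One of these two terms vanishes. If $V=X_q$ and $V'=Y_q$, then $A_h\in V$. If $V=Y_q$ and $V'=X_{q+1}$, then $d-A_h$ is a curl-free element of $X_{q+1}$. On the reference element it is the gradient of a polynomial of degree $q+2$, so it belongs to $V$. In both cases $|a'(d,\bar d)|\ge c\|d\|_k^2$. With \eqref{dsmall} we get $\|d\|_k\le Ck^{-2}\Sigma$, and hence
\[
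\|e\|_k+\tau\le(1+Ck^{-2})(\|e'\|_k+\tau).
\]

\textbf{Step 4: conclusion.} The chain has $2p\le2k$ steps. For large $k$ we obtain $\|e_{X_p}\|_k\le2\|e_{X_{2p}}\|_k+\tau$. By \eqref{lower} and \eqref{upper}, $s^{3p/2}\le s^{7p/4}+\tau$, and therefore $s^{3p/2}\le2\tau$. But $s\ge h\ge e^{-k/(5p)}$ gives $s^{3p/2}\ge e^{-3k/10}$. This is a contradiction for large $k$. \qed

\appendix
\section{Postponed proofs}\label{app}

\subsection{Straightening analytic interfaces}

\begin{proof}[Proof of Lemma~\ref{straight}]
Let $\Sigma$ be the union of $\Gamma$ and the interfaces, and let $d$ be the signed distance on a tubular neighbourhood $U$ of $\Sigma$. Take a uniform triangulation of $\R^3$ of small width $s$, and let $d_s$ be the piecewise linear interpolant of $d$. Let $\chi$ be a piecewise linear cutoff, supported in $U$ and equal to $1$ on a fixed neighbourhood of $\Sigma$, with $|\nabla\chi|\le C$. Set
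\[
\Psi:=\mathrm{id}+\chi\,(d_s-d)\nabla d .
\]
The Lipschitz constant of $\Psi-\mathrm{id}$ is $O(s)$. So $\Psi$ is a bi-Lipschitz homeomorphism, and it is analytic with positive Jacobian on each closed tetrahedron. Where $\chi=1$ we have $d\circ\Psi=d_s$. Hence $\Psi^{-1}(\Sigma)=\{d_s=0\}$ is a polyhedral Lipschitz surface. It remains to subdivide the triangulation so that this surface is a union of faces.
\end{proof}

\subsection{Approximation properties}

\begin{proof}[Proof of Lemma~\ref{approx}]
We use the projections $\Pi^{\rm grad}$ onto $\mathcal P_{p+1}$ and $\Pi$ onto $\mathcal P_p^3+x\times\mathcal P_p^3$ of Melenk and Rojik \cite[Sec.~2.3]{MR}. They are part of a commuting diagram and yield conforming interpolants when applied elementwise. On $\wh K$ and its faces $\wh f$ they satisfy
\[
\|\varphi-\Pi^{\rm grad}\varphi\|_{H^1(\wh K)}\le Cp^{-1}\|\varphi\|_{H^2(\wh K)},\qquad
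\|\varphi-\Pi^{\rm grad}\varphi\|_{H^1(\wh f)}\le Cp^{-1/2}\|\varphi\|_{H^{3/2}(\wh f)},
\]
and $\Pi:H^1(\wh K,\curl)\to H(\wh K,\curl)$ is bounded uniformly in $p$.

(i) The pull-back $\wh A=DF_K^T(A\circ F_K)$ has its curl in $\mathcal P_p^3$. The regularized Poincar\'e operator $R$ of \cite{CM} on $\wh K$ is a right inverse of the curl on divergence-free fields. It maps $L^2$ boundedly to $H^1$, and $\mathcal P_p^3$ into the range of $\Pi$. So $\wh A=\nabla\varphi+R\curl\wh A$ with $\|\varphi\|_{H^2}\le C\|\wh A\|_{H^1}$, and
\[
\wh A-\Pi\wh A=\nabla(\varphi-\Pi^{\rm grad}\varphi).
\]
As $\Pi$ reproduces constants, we may replace $\|\wh A\|_{H^1}$ in the resulting bounds by the seminorm. By \eqref{mesh} the seminorm is at most $Ch^{1/2}\|A\|_{H^1(K)}$. Transforming back and summing gives $\|A-\Pi A\|\le C(h/p)\|A\|_{H^1}$ and $\|(A-\Pi A)_T\|_\Gamma\le C(h/p)^{1/2}\|A\|_{H^1}$.

(ii) By \eqref{analytic} and the Sobolev embedding, $z$ extends from any point of a subdomain to the complex ball of radius $r\le c$, with bound $C\omega k^2e^{Ckr}$. By \eqref{mesh}, its pull-back $\wh z$ is then holomorphic on the ball of radius $R=c/(h(1+k/p))$ about the barycentre of $\wh K$. There it is bounded by $Ch\omega k^2e^{Cp}$. Its Taylor polynomial of degree $p$ therefore has an error of at most $Ch\omega k^2(C/R)^{p+1}$ in $H^2(\wh K)$. By the boundedness of $\Pi$ and an inverse inequality, $\wh z-\Pi\wh z$ obeys the same bound in $H^1(\wh K)$, with a larger $C$. Transforming back multiplies root mean square values of the field by $O(h^{-1})$ and those of its curl by $O(h^{-2})$. Since $1/(hR)\le Ck$, the claim follows.
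\end{proof}

\subsection{Whispering gallery modes}

\begin{proof}[Proof of Lemma~\ref{mode}]
Let $Y$ be a real spherical harmonic of degree $m$, and put $W=\hat x\times\nabla_{\mathbb S^2}Y$, where $\hat x=x/r$ and $r=|x|$. After a rotation and a normalization, $\max|W|=|W(\hat x_0)|=1$. With $b^2=m(m+1)$, let $y\in C^1[0,2]$ be the solution of
\[
-y''+b^2r^{-2}y=k^2\eps y
\]
that equals $rj_m(4kr)$ for $r\le1$, where $j_m$ is the spherical Bessel function. Then $\phi:=r^{-1}y(r)W(\hat x)$ solves the homogeneous Maxwell equations in $\Omega$. The tangential part of $\curl\phi$ has modulus $|y'||W|/r$.

We restrict $k$ to $[b/3,2b/5]$. Then $y''/y\ge k^2/4$ on $(1,2]$, and $16k^2-b^2r^{-2}\ge k^2$ on $[4/5,1]$. By Sturm comparison, $j_m(4k)$ has two consecutive zeros in this range if $m$ is large. At these zeros $y'(1)$ has opposite signs, and by convexity so does $y(2)$. Hence $y(2)=0$ for some $k=k_m$ between them. For this $k$, the function $|y|$ decreases on $[1,2]$, and comparison with $\sinh(k(2-r)/2)$ gives $|y'(2)|\le Ck|y(1)|e^{-k/2}$.

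On $(0,1]$ the function $\mathcal E=y'^2+(16k^2-b^2r^{-2})y^2$ satisfies $\mathcal E(0+)=0$ and $\mathcal E'=2b^2y^2/r^3$. Rescale $y$ so that $\mathcal E(1)=1$. Then $k|y(1)|\le1$ and $k^2\int_0^2y^2\le C$. As $\phi_T=0$ on $\Gamma$, we have $\|\curl\phi\|^2=k^2\int\eps|\phi|^2$, and so $\|\phi\|_k\le C$. On $[4/5,1]$ we have $\mathcal E'\le C\mathcal E$, hence $\mathcal E\ge c$. This is the lower bound at $x_0$.

Finally, $\phi$ solves \eqref{maxwell} with $f=0$ and $g=\pm\frac12y'(2)W$, which gives the bound on $a(\phi,\cdot)$. The field $W$ is the restriction of a homogeneous polynomial of degree $m\le3k$. By the Bernstein--Walsh inequality, its extension from $\Gamma$ is bounded by $Ce^{k/2}$ on a fixed complex neighbourhood. So $g$ is analytic uniformly in $m$, and Proposition~\ref{MW} gives \eqref{analytic}.
\end{proof}

\end{document}
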